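# Compact CR manifolds with non-compact automorphism group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Schoen–Webster theorem to Levi forms of arbitrary signature. Let $M$ be a smooth compact Levi non-degenerate CR manifold of codimension one which is not a hyperquadric. We prove that the volume of the graph is a proper function on the group of automorphisms of $M$. We deduce that the identity component of this group is compact whenever $M$ admits a CR immersion into a complex projective space, and we give criteria for the compactness of the full group.

*Mathematics Subject Classification.* Primary 32V05; Secondary 32V30, 53C24.

*Key words.* CR automorphisms, indefinite Levi form, hyperquadrics, Lichnerowicz conjecture.

## 1. Introduction

In [AS1] and [AS2], Alekseevsky and Spiro classified the compact simply connected homogeneous CR manifolds of codimension one with non-degenerate Levi form, and computed their maximal compact groups of automorphisms. They left open which of these manifolds have a non-compact full group $\operatorname{Aut}(M)$. For a definite Levi form the answer needs no homogeneity. By the Schoen–Webster theorem ([We], [Le], [Sc]; see also [Fr1]), the sphere is the only compact strictly pseudoconvex CR manifold with non-compact automorphism group.

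Here we look for a theorem which plays the same role in arbitrary signature $(p,q)$. The sphere is replaced by the hyperquadric $Q_{p,q}\subset\mathbb CP^{p+q+1}$. The literal extension is false in every indefinite signature. Case, Curry and Matveev [CCM] showed that for $p,q\ge2$ even an *essential* CR vector field, that is, one preserving no contact form, does not force local flatness.

We show that all counterexamples share one feature: the graphs of their automorphisms become arbitrarily large. Let $M$ be a smooth compact connected Levi non-degenerate CR manifold, of any signature, which is not CR equivalent to a hyperquadric. We prove the following.

a) *For every $C$, the automorphisms whose graph in $M\times M$ has volume at most $C$ form a compact set* (Theorem 5.3).

b) *If $M$ admits a CR immersion into some $\mathbb CP^N$, then the identity component $\operatorname{Aut}^0(M)$ is compact* (Theorem 6.4). In particular, $M$ has no essential CR vector field.

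c) *The full group $\operatorname{Aut}(M)$ is compact if $M$ is a hypersurface of a projective manifold with ample canonical or anticanonical bundle. It is also compact if $M$ is as in* b)*, is real analytic and has finite fundamental group* (Theorem 6.5).

Statements a) and b) assume nothing about homogeneity, analyticity or topology. We prove a) for a smaller quantity, the *degree* of an automorphism. The degree is automatically bounded when the Levi form is definite, so Theorem 5.3 contains the Schoen–Webster theorem for compact manifolds. Statement c) answers the question of Alekseevsky and Spiro: in their list, only the hyperquadrics have a non-compact group (Corollary 6.6).

The proof of a) has three steps. We first show that the degree bounds the intrinsic diameter of the graph (§3). A divergent sequence of bounded degree then produces two parallel isotropic subbundles of the tractor bundle, which describe its attracting and repelling sets (§4). The curvature is polynomial along certain curves ending on the repelling set, and it tends to zero along them. This gives flatness, and a topological argument identifies $M$ (§5). In §6 we bound the degree by algebraic means.

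The closest earlier result known to us is due to Gilligan and Huckleberry [GH]. They showed that compact CR hypersurfaces which are homogeneous under a non-compact group of projective transformations are, up to compact factors, hyperquadrics. The idea of studying limits of graphs goes back to D'Ambra and Gromov [DG] and was developed by Zeghib [Ze] for Lorentzian isometries. Our use of the Cartan connection to follow divergent sequences and to estimate the curvature along distinguished curves draws on [Fr1], [Fr2] and [ČM]. Lemma 6.1 is Siegel's argument, in the form given for CR manifolds by Hill and Nacinovich [HN].

Finally, we note that in b) one can neither drop the immersion nor pass to the full group (§6.3). The question left open in [CCM], on essential vector fields in signature $(1,q)$, is settled here only for manifolds which immerse into a projective space.

## 2. Preliminaries

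### 2.1 The degree of an automorphism

By a *CR manifold* we always mean a smooth compact connected manifold $M$ without boundary, of dimension $2n+1\ge3$, with an integrable CR structure $(\mathcal D,J)$ such that $\mathcal D$ is a contact distribution. The Levi form has signature $(p,q)$, with $p\le q$ and $p+q=n$. The constants implied by $\lesssim$ and $\asymp$ never depend on the automorphism or on the index of a sequence.

Fix a Riemannian metric $g$ on $M$ which is Hermitian on $\mathcal D$. For $f\in\operatorname{Aut}(M)$, the metric induced on the graph of $f$ is $g_f=g+f^*g$. Let $B_f=df|_{\mathcal D}$, and let $j_f$ be the norm of $df$ on $TM/\mathcal D$.

**Definition 2.1.** The *degree* of $f$ is $\deg f=\mu_f(M)$, where
$$\mu_f=(1+j_f)\,{\det}_{\mathbb C}(1+B_f^*B_f)\,d\mathrm{vol}_g .$$

Let $\theta$ be a unit contact form, defined locally up to sign, and let $\omega$ be a 2-form which restricts to $g(J\cdot,\cdot)$ on $\mathcal D$. Then
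$$n!\,\mu_f=|\theta\wedge(\omega+f^*\omega)^n|+|f^*\theta\wedge(\omega+f^*\omega)^n|.\tag{2.1}$$
Thus $\mu_f$ is the restriction to the graph of a fixed continuous $(2n+1)$-density on $M\times M$. It follows that $\deg f^{-1}=\deg f$, and that a change of $g$ changes $\mu_f$ by a bounded factor. The volume element of $g_f$ is at least $(1+j_f^2)^{1/2}\det_{\mathbb C}(1+B_f^*B_f)\,d\mathrm{vol}_g$, so
$$\deg f\le\sqrt2\,\operatorname{Vol}(M,g_f).\tag{2.2}$$

**Lemma 2.2.** *If $p=0$, the degree is bounded on $\operatorname{Aut}(M)$.*

*Proof.* Take for $g$ the Webster metric of a contact form. Then $B_f^*B_f=j_f\cdot\mathrm{id}$, and the Jacobian of $f$ is $j_f^{n+1}$. Hence $\deg f=\int(1+j_f)^{n+1}\le2^{n+1}\operatorname{Vol}(M,g)$. ∎

### 2.2 The hyperquadric and the Cartan connection

Let $V=\mathbb C^{n+2}$, with its standard basis $v_1,\dots,v_{n+2}$ and norm $|\cdot|$. Put $i^*=n+3-i$, and call an index $i$ *isotropic* if $i\le p+1$ or $i^*\le p+1$. Consider the Hermitian form
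$$\langle x,y\rangle=\sum_{i\ \text{isotropic}}x_i\bar y_{i^*}+\sum_{i\ \text{not isotropic}}x_i\bar y_i .$$
The symbol $\perp$ always refers to this form. The *hyperquadric* $Q=Q_{p,q}\subset\mathbb P(V)$ is the set of its null lines. It is diffeomorphic to $(S^{2p+1}\times S^{2q+1})/S^1$ and is simply connected.

Let $G$ be the group of all projective transformations preserving $Q$. We represent its elements by matrices with $|\det|=1$. Let $P$ be the stabilizer of $o=[e]$, where $e=v_1$, and let $K=G\cap PU(n+2)$. The group $K$ is transitive on $Q$, and we give $Q$ the Fubini–Study metric. We have $G=KA^+K$, where $A^+$ consists of the diagonal matrices with
$$a_1\ge\dots\ge a_{n+2}>0,\qquad a_ia_{i^*}=1,\qquad a_i=1\ \text{ if $i$ is not isotropic}.$$

Every CR manifold carries a canonical principal $P$-bundle $\pi:\mathcal G\to M$ with a Cartan connection $\varpi:T\mathcal G\to\mathfrak g$ ([Ta], [CM]; see [ČS, §4.2.4]). A frame $u\in\mathcal G$ identifies $T_{\pi(u)}M$ with $T_oQ$. For $X\in\mathfrak g$, we denote by $t\mapsto\exp(u,tX)$ the curve through $u$ with constant $\varpi$-velocity $X$. We use two standard facts.

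(i) Automorphisms lift to $\mathcal G$, commute with $P$ and preserve $\varpi$. For each $u$, the map $f\mapsto f(u)$ is a closed embedding of the Lie group $\operatorname{Aut}(M)$ into $\mathcal G$ ([Ko, Theorem I.3.2]). If $f(u)=u'b$ with $b\in P$, then
$$f(\exp(u,X))=\exp(u',\operatorname{Ad}_bX)\,b.\tag{2.3}$$

(ii) The Chern–Moser tensor (Cartan's tensor, if $n=1$) is an $\operatorname{Aut}(M)$-invariant function $W:\mathcal G\to\mathbb W$ with $W(uh)=h^{-1}W(u)$. It vanishes identically if and only if $M$ is locally equivalent to $Q$. The $P$-module $\mathbb W$ is a subquotient of $\mathfrak g^{\otimes3}$. The unipotent radical of $P$ acts trivially on it, and it has homogeneity $2$ (homogeneity $4$, if $n=1$).

From (ii) we obtain
$$\|h^{-1}\|_{\mathbb W}\lesssim\|h\|^6\qquad(h\in P).\tag{2.4}$$
We also obtain
$$\|h^{-1}\|_{\mathbb W}\to0\quad\text{if }|he|\to\infty\text{ and the action of $h$ on $e^\perp/\mathbb Ce$ stays bounded}.\tag{2.5}$$

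### 2.3 Tractors and lifts of paths

Since $P/(K\cap P)=G/K$ is contractible, $\mathcal G$ has a reduction $\mathcal G_0$ to $K\cap P$. We fix one. It is compact.

Let $\mathcal T=\mathcal G\times_PV$ be the tractor bundle, and let $\mathcal E\subset\mathcal T$ be the null line bundle corresponding to $\mathbb Ce$. The reduction $\mathcal G_0$ gives a positive definite norm on $\mathcal T$. Since $V$ is a projective representation, $\mathcal T$ is defined only locally, and the maps below are defined up to unit scalars. We use only subspaces and norms, which are globally well defined.

The form $\varpi$ induces a connection $\nabla$ on $\mathcal T$ which preserves orthogonality. The derivatives along $\mathcal D$ of sections of $\mathcal E$ span $\mathcal E^\perp$, and those of sections of $\mathcal E^\perp$ span $\mathcal T$. If $\tau_c$ is the parallel transport along a path $c$ of length $L(c)$, then $\|\tau_c^{\pm1}\|\le e^{CL(c)}$.

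An automorphism $f$ induces maps $f_*:\mathcal T_x\to\mathcal T_{f(x)}$ which preserve $\mathcal E$ and satisfy
$$f_*\circ\tau_c=\tau_{f\circ c}\circ f_* .\tag{2.6}$$
Let $u,u'\in\mathcal G_0$ lie over $x$ and $f(x)$, and write $f(u)=u'b$. In these frames $f_*$ is the matrix $b$, and $df_x$ is the differential of $b$ at $o$. We denote the singular values of $b$ by $a_1(f,x)\ge\dots\ge a_{n+2}(f,x)$. Differentiating the projective map $b$, we get
$$|df_x|\lesssim a_1(f,x)\big/\|f_*|_{\mathcal E_x}\| .\tag{2.7}$$

**Lemma 2.3.** *There are $\varepsilon_0>0$ and a compact set $\mathcal G_1\subset\mathcal G$ with the following properties. Let $u\in\mathcal G_0$, let $\sigma$ be a path in $Q$ starting at $o$ with $L(\sigma)\le\varepsilon_0$, and let $k(t)$ be its horizontal lift to $K$ with $k(0)=1$.*

1. *The path $u(t)$ with $u(0)=u$ and $\varpi(\dot u)=k^{-1}\dot k$ exists and stays in $\mathcal G_1$. Its projection has length $\lesssim L(\sigma)$.*
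2. *Suppose that $f(u)=u'b$ with $u'\in\mathcal G_0$, and that $L(b\sigma)\le\varepsilon_0$. Define $k'(t)$ and $u'(t)$ in the same way from $b\sigma$ and $u'$. Then $f(u(t))=u'(t)\,k'(t)^{-1}b\,k(t)$.*

*Proof.* Part 1 follows from the compactness of $\mathcal G_0$, since $|k^{-1}\dot k|\lesssim|\dot\sigma|$. In part 2, the element $k'(t)^{-1}bk(t)$ fixes $o$, so it lies in $P$. The two paths start at $u'b$ and both have $\varpi$-velocity $k^{-1}\dot k$. ∎

## 3. The diameter of the graph of an automorphism

We show that the graph of an automorphism contains no long thin part. We begin with the hyperquadric. There, every point of a graph is close to one at which source and image are both bounded in the same affine chart.

**Lemma 3.1.** *Let $a_\nu\in A^+$, $\xi_\nu\in Q$ and $\varepsilon>0$. After passing to a subsequence, there are an isotropic index $j$ and paths $\sigma_\nu$ in $Q$ from $\xi_\nu$ to points $\zeta_\nu$ such that:*

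1. *$L(\sigma_\nu)\le\varepsilon$ and $L(a_\nu\sigma_\nu)\le\varepsilon$;*
2. *$\zeta_\nu$ and $a_\nu\zeta_\nu$ converge to points of $Q_j=\{[x]\in Q:x_j\ne0\}$.*

*Proof.* We may assume that $\xi_\nu\to\xi$ and $a_\nu\xi_\nu\to\xi'$. We choose convergent unit representatives $x$ of $\xi_\nu$ and omit the index $\nu$. Let $s$ be the smallest index with $\xi_s\ne0$, and let $t$ be the largest index with $\xi'_t\ne0$. Both are isotropic, because $\xi$ and $\xi'$ are null. Moreover $a_s\lesssim|ax|\lesssim a_t$.

If $t\ge s$, then $a_t\le a_s$, so $|ax|\asymp a_s$ and $\xi'_s\ne0$. We then take $j=s$ and constant paths. It is therefore enough to show that, if $t<s$, we can decrease $s-t$ by moving along paths which are arbitrarily short and have arbitrarily short images.

Since $t<s$ are isotropic, $t\le p+1$ or $s^*\le p+1$. The element of $K$ which exchanges $v_i$ and $v_{i^*}$ for all isotropic $i$ conjugates $a$ to $a^{-1}$. Using it to exchange source and image, we may assume that $t\le p+1$.

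Let $V_+$ be the span of $v_1,\dots,v_t$, let $V_-$ be the span of $v_{1^*},\dots,v_{t^*}$, and let $V_0$ be the span of the other basis vectors. The spaces $V_\pm$ are isotropic and orthogonal to $V_0$. Write $x=x_++x_0+x_-$. Then $x_+\to0$ and $\xi'\in\mathbb P(V_+)$. We define null vectors $x(\tau)$, $0\le\tau\le1$, with $x(1)=x$.

If $x_0\to0$, we put
$$x(\tau)=\tau^2x_++\tau x_0+x_- .$$
Otherwise the limit of $x_0$ is a non-zero null vector, so it has a non-zero coordinate of isotropic index $i$. We then put
$$x(\tau)=\tau x_++x_0+x_-+(1-\tau)\,c\,v_{i^*},\qquad c=\operatorname{Re}\langle x_+,x_-\rangle/\bar x_i .$$
Here $c\to0$. In both cases $\langle x(\tau),x(\tau)\rangle=0$, and the length of the path $[x(\tau)]$ tends to $0$.

The $V_+$-component of $ax(\tau)$ is a multiple of $ax_+$, and it vanishes at $\tau=0$. Let $R(\tau)$ be the norm of the remaining part of $ax(\tau)$, divided by the norm of this component. Then $R(1)\to0$ as $\nu\to\infty$, while for fixed $\nu$ we have $R(\tau)\to\infty$ as $\tau\to0$. Given a small $\eta>0$, let $\tau_0$ be the largest value with $R(\tau_0)=\eta$.

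For $\tau_0\le\tau\le1$, the point $[ax(\tau)]$ stays within $O(\eta)$ of $[ax_+]$. Its real coordinates in an affine chart are rational functions of $\tau$ of bounded degree, so they have a bounded number of intervals of monotonicity. Hence this path has length $O(\eta)$.

Now replace $\xi_\nu$ by $[x(\tau_0)]$ and pass to a subsequence. The limit $\xi$ is unchanged, while the new limit $\xi'$ does not lie in $\mathbb P(V_+)$. So $s$ is unchanged and $t$ has increased. ∎

**Proposition 3.2.** *There is $c>0$ such that, for every $f\in\operatorname{Aut}(M)$, every ball of radius $1$ in $(M,g_f)$ has $\mu_f$-measure at least $c$.*

*Proof.* Suppose that the unit balls of $g_{f_\nu}$ around points $x_\nu$ have measures tending to $0$. Choose $u_\nu,u'_\nu\in\mathcal G_0$ over $x_\nu$ and $f_\nu(x_\nu)$, and write
$$f_\nu(u_\nu)=u'_\nu b_\nu,\qquad b_\nu=k'_\nu a_\nu k_\nu\in KA^+K .$$
Apply Lemma 3.1 to $a_\nu$ and $\xi_\nu=k_\nu o$ with a small $\varepsilon$, and lift the paths $k_\nu^{-1}\sigma_\nu$ by Lemma 2.3. We obtain frames $w_\nu,w'_\nu\in\mathcal G_1$ such that $\pi(w_\nu)$ is at $g_{f_\nu}$-distance at most $1/2$ from $x_\nu$, and
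$$f_\nu(w_\nu)=w'_\nu h_\nu,\qquad h_\nu=l'_\nu a_\nu l_\nu,\qquad l_\nu,l'_\nu\in K,\qquad l_\nu o=\zeta_\nu .$$

On $Q_j$ we normalize $x_j=1$ and use the coordinates $x_i$ ($i\ne j,j^*$) and $\operatorname{Im}x_{j^*}$. An element $a\in A^+$ multiplies them by $a_i/a_j$ and $a_j^{-2}$. Let $\lambda_0,\dots,\lambda_{2n}$ be these factors for $a_\nu$, counted with real multiplicity. The forms $dx_i$ are complex coordinates on $\mathcal D$, and $a$ multiplies the standard contact form of $Q_j$ by $a_j^{-2}$. The points $\zeta_\nu$ and $a_\nu\zeta_\nu$ stay in a compact subset of $Q_j$. Hence the density of $\mu_{a_\nu}$ at $\zeta_\nu$ is comparable to $\prod_m\max(1,\lambda_m)$.

The unipotent radical of the stabilizer of $[v_{j^*}]$ is a Heisenberg group acting simply transitively on $Q_j$. Its Lie algebra has a fixed basis $E_0,\dots,E_{2n}$ with $\operatorname{Ad}_{a_\nu}E_m=\lambda_mE_m$. Put
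$$X_m=\frac{\operatorname{Ad}_{l_\nu}^{-1}E_m}{\max(1,\lambda_m)},\qquad X'_m=\operatorname{Ad}_{h_\nu}X_m .$$
All these vectors are bounded. For $y$ in a small fixed ball of $\mathbb R^{2n+1}$, define
$$\Psi_\nu(y)=\Big(\pi\exp\big(w_\nu,\textstyle\sum y_mX_m\big),\ \pi\exp\big(w'_\nu,\sum y_mX'_m\big)\Big).$$
By (2.3), $\Psi_\nu$ takes values in the graph of $f_\nu$. The frames lie in the compact set $\mathcal G_1$, so the computation above shows that the pull-back of the density (2.1) by $\Psi_\nu$ is $\asymp1$ at $y=0$.

Along a subsequence, the frames and the vectors converge, and so $\Psi_\nu$ converges in $C^1$. The limit pulls (2.1) back to a density which is non-zero at $0$. In particular it is an immersion at $0$. Hence, on a smaller fixed ball and for large $\nu$, the maps $\Psi_\nu$ are injective and their pulled-back densities are bounded below. We may take this ball so small that the images have intrinsic radius less than $1/2$. These images lie in the unit balls around $x_\nu$ and have measure bounded below, a contradiction. ∎

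**Corollary 3.3.** *For all $f\in\operatorname{Aut}(M)$, $\operatorname{diam}(M,g_f)\lesssim\deg f$.*

*Proof.* A minimizing geodesic of length $L$ contains the centers of at least $L/2$ disjoint open unit balls. ∎

## 4. Sequences of automorphisms of bounded degree

In this section and in §5.1, $(f_\nu)$ is a sequence of automorphisms of bounded degree which leaves every compact subset of $\operatorname{Aut}(M)$. We pass to subsequences without further mention.

Fix $x_0\in M$ and write $a_i=a_i(f_\nu,x_0)$. By Corollary 3.3, any two points are joined by a path $c$ such that both $c$ and $f_\nu\circ c$ have bounded length. Hence (2.6) gives
$$a_i(f_\nu,x)\asymp a_i\quad\text{uniformly in }x\in M .$$
By fact (i), $a_1\to\infty$. So we may assume that, for some $r$ with $1\le r\le p+1$,
$$a_r\asymp a_1,\qquad\delta_\nu:=a_{r+1}/a_r\to0 .$$

Let $\Delta_\nu(x)\subset\mathcal T_x$ be the span of the singular directions of $(f_\nu)_*$ belonging to the $r$ smallest singular values. For large $\nu$, this defines a smooth isotropic subbundle. By the form of $A^+$, the space $\Delta_\nu^\perp$ is spanned by all singular directions except the $r$ most expanded ones. Therefore
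$$|(f_\nu)_*v|\lesssim a_1^{-1}|v|\quad(v\in\Delta_\nu),\qquad|(f_\nu)_*v|\gtrsim a_1\operatorname{dist}(v,\Delta_\nu^\perp)\quad(v\in\mathcal T).\tag{4.1}$$

For a subbundle $\Delta$ and a tangent vector $X$, we denote by $\nabla_X\Delta\in\operatorname{Hom}(\Delta,\mathcal T/\Delta)$ the second fundamental form.

**Lemma 4.1.** *For all $X\in TM$, we have $|\nabla_X\Delta_\nu|\lesssim\delta_\nu\,(|X|+|df_\nu X|)$.*

*Proof.* Let $c(t)$ be a path with $\dot c(0)=X$. Trivialize $\mathcal T$ by parallel transport along $c$ and $f_\nu\circ c$, starting from orthonormal bases of singular vectors. Then $(f_\nu)_*$ is a constant diagonal matrix $\alpha$, with entries $\alpha_i=a_i(f_\nu,c(0))$. To first order in $t$, the two norms have Gram matrices $1+tR$ and $1+tR'$, where $|R|\lesssim|X|$ and $|R'|\lesssim|df_\nu X|$.

To first order, $\Delta_\nu(c(t))$ is the spectral subspace of $(1+tR)^{-1}\alpha(1+tR')\alpha$ for the $r$ smallest eigenvalues. Its derivative at $t=0$ has the matrix entries
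$$\frac{\alpha_iR'_{ij}\alpha_j-R_{ij}\alpha_j^2}{\alpha_j^2-\alpha_i^2},\qquad i\le n+2-r<j .$$
For these indices $\alpha_j/\alpha_i\lesssim\delta_\nu$, and the claim follows. ∎

**Proposition 4.2.** *The bundles $\Delta_\nu$ converge uniformly to a parallel isotropic subbundle $\Delta\subset\mathcal T$ of rank $r$. The open set $\Omega=\{x:\mathcal E_x\not\subset\Delta_x^\perp\}$ is dense.*

*Proof.* We first construct $\Delta$ and show that it is parallel along $\mathcal D$. We have $\int|B_{f_\nu}|^2\lesssim\deg f_\nu$. So Lemma 4.1 gives $\nabla_X\Delta_\nu\to0$ in $L^2$ for every smooth section $X$ of $\mathcal D$.

In a local trivialization, regard $\Delta_\nu$ as a map into the Grassmannian, embedded in a Euclidean space. The equation $\nabla_X\Delta=0$ has the form
$$X\Delta=F_X(x,\Delta)\tag{4.2}$$
with $F_X$ smooth, and $X\Delta_\nu-F_X(x,\Delta_\nu)\to0$ in $L^2$. By Hörmander's estimate [Hö], the maps $\Delta_\nu$ are locally bounded in a Sobolev space of positive order. By Rellich's theorem, they converge in $L^2$ and almost everywhere to a field $\Delta$ of isotropic subspaces, which satisfies (4.2) weakly.

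Let $X,Y$ be sections of $\mathcal D$. By the chain rule, the weak derivative $[X,Y]\Delta$ is again a smooth function of $(x,\Delta)$. Since $\mathcal D$ is contact, this holds for every first derivative of $\Delta$. So $\Delta$ is Lipschitz, and by iteration it is smooth.

If $\mathcal E\subset\Delta^\perp$ on an open set, then two differentiations along $\mathcal D$ give $\mathcal T\subset\Delta^\perp$ there. This is absurd, so $\Omega$ is dense.

Next we show that $\Delta$ is parallel in all directions. Let $x\in\Omega$ be a point with $\Delta_\nu(x)\to\Delta(x)$. Such points are dense. Consider a path $c$ from $x$ to a point $y$, of $g$-length at most $\rho$ and $g_{f_\nu}$-length at most $1$. The line $\tau_c^{-1}\mathcal E_y$ is within $O(\rho)$ of $\mathcal E_x$. For small $\rho$ and large $\nu$, it therefore makes a definite angle with $\Delta_\nu(x)^\perp$. By (4.1), (2.6) and (2.7), we get $|df_\nu|\le C_1$ at $y$, with $C_1$ independent of $\nu$ and $\rho$.

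Choose $\rho$ so that also $(1+C_1)\rho<1$. By continuity, no path of $g$-length at most $\rho$ from $x$ can reach $g_{f_\nu}$-length $1$. Hence $|df_\nu|\le C_1$ on the ball of radius $\rho$ around $x$. By Lemma 4.1, $\nabla\Delta_\nu\to0$ uniformly on this ball. Thus $\nabla\Delta=0$ on a dense set, and so everywhere.

Finally, keep such a point $x$ and let $y$ be arbitrary. By Corollary 3.3, $x$ and $y$ are joined by a path $c$ of bounded $g_{f_\nu}$-length. Integrating Lemma 4.1 along $c$, we find that $\Delta_\nu(y)$ is within $O(\delta_\nu)$ of $\tau_c\Delta_\nu(x)$. Since $\Delta(y)=\tau_c\Delta(x)$ and $\tau_c^{\pm1}$ are bounded, the convergence is uniform. ∎

The sequence $(f_\nu^{-1})$ has the same degrees and the same singular values. So it gives bundles $\Delta'_\nu$ of rank $r$, a parallel limit $\Delta'$ and a dense open set $\Omega'$. We put
$$S=\{x:\mathcal E_x\subset\Delta_x\},\qquad S'=\{x:\mathcal E_x\subset\Delta'_x\}.$$

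**Corollary 4.3.** *The compact sets $S$ and $S'$ are not empty. On each compact subset of $\Omega$, the differentials $df_\nu$ are bounded and $\operatorname{dist}(f_\nu(x),S')\to0$ uniformly. The same holds for $f_\nu^{-1}$, $\Omega'$ and $S$.*

*Proof.* On a compact subset of $\Omega$, the angle between $\mathcal E$ and $\Delta_\nu^\perp$ is bounded below for large $\nu$. By (4.1) and (2.7), $df_\nu$ is bounded there. The space $\Delta'_\nu(f_\nu(x))$ is the image of the $r$ most expanded singular directions at $x$. Hence $\mathcal E_{f_\nu(x)}=(f_\nu)_*\mathcal E_x$ makes an angle $O(\delta_\nu)$ with it. Since $\Delta'_\nu\to\Delta'$ uniformly and $M$ is compact, the points $f_\nu(x)$ approach $S'$. In particular $S'$ is not empty. The statements for $f_\nu^{-1}$ follow by symmetry. ∎

## 5. Characterization of the hyperquadrics

### 5.1 Vanishing of the curvature

For $u\in\mathcal G$, let $\Delta(u)\subset V$ be the fiber of $\Delta$ written in the frame $u$. Since $\Delta$ is parallel, $\Delta(\exp(u,X))=\exp(-X)\Delta(u)$. For a null vector $v\in V$, put
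$$Y_v=i\langle\cdot,v\rangle v\in\mathfrak g .$$

**Lemma 5.1.** *If $v\in\Delta(u)$, then $W(\exp(u,tY_v))$ is a polynomial in $t$.*

*Proof.* Since $\Delta$ is isotropic, $Y_v$ annihilates $\Delta(u)$. So $v\in\Delta(\exp(u,tY_v))$ for all $t$. It is therefore enough to prove that the fourth derivative vanishes at $t=0$, for all $u$ and all $v\in\Delta(u)$. By equivariance, we may assume that $u\in\mathcal G_0$.

Choose $v_\nu\in\Delta_\nu(u)$ converging to $v$, and write $f_\nu(u)=u'_\nu b_\nu$ with $u'_\nu\in\mathcal G_0$. By (2.3),
$$W(\exp(u,tY_{v_\nu}))=b_\nu^{-1}\,W\big(\exp(u'_\nu,t\operatorname{Ad}_{b_\nu}Y_{v_\nu})\big).$$
By (4.1), the vector $\operatorname{Ad}_{b_\nu}Y_{v_\nu}=\pm Y_{b_\nu v_\nu}$ has norm $\lesssim a_1^{-2}$. By (2.4) and the compactness of $\mathcal G_0$, the fourth derivative of the right hand side at $t=0$ is $\lesssim a_1^6a_1^{-8}$. This tends to $0$. ∎

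**Proposition 5.2.** *$M$ is locally equivalent to $Q$.*

*Proof.* For a small $\varepsilon>0$, let $U$ be the neighborhood of $S$ where the angle between $\mathcal E$ and $\Delta$ is less than $\varepsilon$. We first show that $W=0$ over $U\cap\Omega$.

Let $u\in\mathcal G_0$ lie over a point of this set. Choose a unit vector $v\in\Delta(u)$ which makes an angle less than $\varepsilon$ with $e$ and satisfies $\beta:=\langle e,v\rangle\ne0$. Write $e=\alpha v+w$, with $|\alpha|\ge1/2$ and $|w|\le\varepsilon$. For $Y=\pm Y_v$ we have
$$\exp(tY)e=(\alpha\pm it\beta)v+w .$$
Choose the sign so that $|\alpha\pm it\beta|^2\ge|\alpha|^2+t^2|\beta|^2$ for $t\ge0$. Then the path
$$\sigma(t)=\exp(tY)o=\Big[v+\frac{w}{\alpha\pm it\beta}\Big],\qquad0\le t<\infty,$$
has length $\lesssim\varepsilon$, with a constant independent of $\beta$. So Lemma 2.3 gives lifts $k(t)\in K$ and $u(t)\in\mathcal G_1$.

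Put $h(t)=k(t)^{-1}\exp(tY)\in P$. The path $u(t)h(t)$ has constant $\varpi$-velocity $Y$. Hence $\exp(u,tY)$ is defined for all $t\ge0$, and
$$W(\exp(u,tY))=h(t)^{-1}W(u(t)).$$

We have $|h(t)e|\to\infty$. Moreover $\exp(tY)$ is the identity on $\{e,v\}^\perp$, which is a complement of $\mathbb Ce$ in $e^\perp$. So the action of $h(t)$ on $e^\perp/\mathbb Ce$ is bounded. By (2.5), $W(\exp(u,tY))\to0$ as $t\to\infty$. This function is a polynomial by Lemma 5.1, so it is zero. In particular $W(u)=0$.

Since $\Omega$ is dense, $W=0$ over $U$. If $y\in\Omega'$, then $f_\nu^{-1}(y)\in U$ for large $\nu$, by Corollary 4.3. Hence $W=0$ over the dense set $\Omega'$, and so everywhere. ∎

### 5.2 The compactness theorem

**Theorem 5.3.** *Let $M$ be a compact connected Levi non-degenerate CR manifold of any signature, not CR equivalent to a hyperquadric. Then, for every $C$, the set $\{f\in\operatorname{Aut}(M):\deg f\le C\}$ is compact. The same is true with the volume of the graph of $f$ in place of $\deg f$.*

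*Proof.* The second statement follows from the first by (2.2). Suppose that the first is false. Since the degree is continuous, there is a sequence $(f_\nu)$ as in §4. By Proposition 5.2, there is a developing map $D:\widetilde M\to Q$. We prove that $M$ is simply connected. Then $D$ is a covering of the simply connected manifold $Q$, hence a CR equivalence, which is a contradiction.

The map $D$ trivializes $\mathcal T$ over $\widetilde M$, and $\Delta,\Delta'$ become fixed isotropic subspaces $\Delta_0,\Delta'_0\subset V$. The complement of $\Omega$ is locally modeled on $Q\cap\mathbb P(\Delta_0^\perp)$, a real algebraic subset of codimension at least $2$ in $Q$. So $\Omega$ is connected, and $\pi_1(\Omega)\to\pi_1(M)$ is surjective. The set $S'$ is a compact submanifold, with preimage $\widetilde S'=D^{-1}(\mathbb P(\Delta'_0))$.

By Corollary 4.3, we may assume that $f_\nu$ converges locally uniformly on $\Omega$ to a map $F$ with values in a component $\Sigma$ of $S'$. We claim that $\Sigma\cong\mathbb CP^{r-1}$.

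Assume the claim for the moment, and let $c$ be a loop in $\Omega$. For large $\nu$, the loop $f_\nu\circ c$ is homotopic to $F\circ c$, which is contractible. Since $f_\nu$ is a diffeomorphism, $c$ is contractible in $M$. Thus $M$ is simply connected.

It remains to prove the claim. Choose a small ball $U$ around a point of $S$, and lift it to $\widetilde M$. By means of $D$, we identify it with a neighborhood of a point $[v]\in\mathbb P(\Delta_0)$ in $Q$. The set $U\cap\Omega$ is connected, so we can choose lifts $\widetilde f_\nu$ which converge on it to a lift $\widetilde F$ of $F$.

We have $D\circ\widetilde f_\nu=g_\nu\circ D$ with $g_\nu\in G$. The matrix $g_\nu$ represents $(f_\nu)_*$ at a fixed point of $U\cap\Omega$, in convergent frames. By Proposition 4.2, we may therefore assume that $g_\nu/\|g_\nu\|$ converges to a linear map $\ell$ with kernel $\Delta_0^\perp$ and image $\Delta'_0$. Then $D\widetilde F([x])=[\ell x]$ for $[x]\in U\cap\Omega$.

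Let $\Lambda$ be an isotropic complement of $\Delta_0^\perp$ in $V$. For a small $\varepsilon>0$, consider the closed hemisphere
$$H=\{\xi\in\Lambda:\ |\xi|=\varepsilon,\ \langle\xi,v\rangle\in i[0,\infty)\}.$$
For $\xi\in H$, the vector $v+\xi$ is null and $[v+\xi]\in U\cap\Omega$. Define $\Phi:H\to\widetilde S'$ by $\Phi(\xi)=\widetilde F([v+\xi])$. Then $D\Phi(\xi)=[\ell\xi]$.

The map $\xi\mapsto[\ell\xi]$ from $H$ to $\mathbb P(\Delta'_0)$ is surjective, and each of its fibers is a point or a circle. Since $D$ is locally injective, $\Phi$ is constant on these fibers. So $\Phi$ induces a continuous section of the local homeomorphism $D:\widetilde S'\to\mathbb P(\Delta'_0)$. The image of this section is open and compact. It is therefore a component $\widetilde\Sigma$ of $\widetilde S'$, and $D$ identifies it with $\mathbb P(\Delta'_0)$.

Now $\Sigma$ is the quotient of $\widetilde\Sigma$ by a group of deck transformations, which acts freely and by complex projective transformations. Every such transformation has a fixed point, so this group is trivial. ∎

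By Lemma 2.2, the case $p=0$ of Theorem 5.3 is the Schoen–Webster theorem for compact manifolds.

## 6. Automorphisms of projective CR manifolds

We call $M$ *projective* if there is a CR immersion $\iota:M\to\mathbb CP^N$ for some $N$. In the strictly pseudoconvex case, all compactness statements below follow from Lemma 2.2 and Theorem 5.3. In the lemmas and in the proofs we therefore assume that $p\ge1$.

### 6.1 Algebraic bounds for the degree

Near any point of $M$, a linear projection of $\iota$ embeds $M$ as a real hypersurface of $\mathbb C^{n+1}$. Its Levi form has eigenvalues of both signs, so Lewy's extension theorem applies ([Bo, Chapter 14]). It says that for each neighborhood $M'$ of the point in $M$, there is a ball around the point in $\mathbb C^{n+1}$ to which all smooth CR functions on $M'$ extend holomorphically. The extension of a function $u$ takes no new value $c$, because $1/(u-c)$ also extends.

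The next lemma is essentially contained in [HN]. We include its short proof.

**Lemma 6.1.** *Let $\varphi:M\to\mathbb CP^m$ be a CR immersion. The space of CR sections of $\varphi^*\mathcal O(d)$ has dimension $O(d^{n+1})$. The Zariski closure of $\varphi(M)$ is irreducible of dimension $n+1$.*

*Proof.* Choose finitely many points $x_j$, with neighborhoods $M_j$ and balls $U_j$ as above, such that the concentric balls $\frac12U_j$ cover $M$. We may assume that $\varphi^*\mathcal O(1)$ has a CR trivialization near each $\overline M_j$.

Let $s$ be a CR section of $\varphi^*\mathcal O(d)$ which vanishes to order $k$ at all the points $x_j$. Its local extensions are bounded on $U_j$ by $C^d\max|s|$. The Schwarz lemma gives $\max|s|\le C^{2d}2^{-k}\max|s|$. So $s=0$ if $k>2d\log_2C$, and counting jets gives the first statement.

It follows that the Zariski closure has dimension at most $n+1$. It contains the local holomorphic extensions of $\varphi$, so its dimension is $n+1$. It is irreducible because a CR section which vanishes on an open subset of $M$ vanishes identically. ∎

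For $f\in\operatorname{Aut}(M)$, let $\Gamma_f$ be the Zariski closure of $(\iota,\iota\circ f)(M)$ in $\mathbb CP^N\times\mathbb CP^N$. By Lemma 6.1, it has dimension $n+1$. Let $d(f)$ be its degree in the Segre embedding.

**Lemma 6.2.** *For all $f\in\operatorname{Aut}(M)$, $\deg f\lesssim d(f)$.*

*Proof.* We may take for $\omega$ the pull-back of the Fubini–Study form. Since $d(f^{-1})=d(f)$, it is enough to bound the integral of the first term of (2.1) over a fixed neighborhood of each point $x\in M$.

Choose affine coordinates $(z,w)\in\mathbb C^{n+1}\times\mathbb C^{N-n-1}$ such that $z\circ\iota$ identifies a neighborhood of $x$ with a hypersurface $\{\rho=0\}$ in a ball $U$. Let $\chi\ge0$ be a smooth function with compact support in $U\times\mathbb C^{N-n-1}$, equal to $1$ near $\iota(x)$. We regard $\rho$ and $\chi$ as functions on the first factor of $\mathbb CP^N\times\mathbb CP^N$.

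Let $\widehat\omega$ be the sum of the two Fubini–Study forms. The current $T=[\Gamma_f]\wedge\widehat\omega^n$ is closed and positive, of bidimension $(1,1)$, and its mass is a constant multiple of $d(f)$. Let $\psi$ be a smooth convex regularization of $\max(t,0)$. Integration by parts gives
$$\langle T,\chi\psi''(\rho)\,d\rho\wedge d^c\rho\rangle=\langle T,\psi(\rho)\,dd^c\chi-\chi\psi'(\rho)\,dd^c\rho\rangle\lesssim d(f),$$
uniformly in the regularization.

The map $(\iota,\iota\circ f)$ extends holomorphically to a neighborhood of $\{\rho=0\}$ in $U$, which may depend on $f$. The extension takes values in $\Gamma_f$. It is injective, because its $z$-component is the identity. By positivity, the integral of $\chi\psi''(\rho)\,d\rho\wedge d^c\rho\wedge\widehat\omega^n$ over its image is $\lesssim d(f)$. Letting $\psi$ tend to $\max(t,0)$, we obtain
$$\int_{\{\rho=0\}}(\chi\circ\iota)\,|d^c\rho\wedge(\omega+f^*\omega)^n|\lesssim d(f).$$
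Since $d^c\rho$ restricts to a contact form, this is the required bound. ∎

**Lemma 6.3.** *If $M$ is projective, the degree is bounded on every one-parameter subgroup $(f_t)$ of $\operatorname{Aut}(M)$.*

*Proof.* The generator $X$ of the subgroup maps CR functions to CR functions. In a local embedding into $\mathbb C^{n+1}$, its components $Xz_i$ therefore extend holomorphically, and so does $\iota$. Hence, for each $x\in M$, the curve $t\mapsto\iota(f_t(x))$ is real analytic on $\mathbb R$.

Let $P_i$ run through the monomials of bidegree $(d,d)$. The value at $d$ of the Hilbert function of $\Gamma_{f_t}$ is the rank of the matrix
$$\big(P_i(\iota(x),\iota(f_t(x)))\big)_{i,\ x\in M}.$$
By analyticity, each minor of this matrix vanishes either for all $t$ or on a discrete set. So the rank is constant outside a discrete set. Consequently the whole Hilbert function, and with it $d(f_t)$, is constant outside a countable set. By Lemma 6.2, $\deg f_t$ is bounded on a dense subset of $\mathbb R$, and by continuity on all of $\mathbb R$. ∎

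### 6.2 Compactness of the automorphism group

**Theorem 6.4.** *Let $M$ be a compact connected Levi non-degenerate CR manifold of any signature which admits a CR immersion into a complex projective space. Then either $\operatorname{Aut}^0(M)$ is compact, or $M$ is CR equivalent to a hyperquadric.*

*Proof.* A non-compact connected Lie group contains a closed subgroup isomorphic to $\mathbb R$. By Lemma 6.3, the degree is bounded on this subgroup, and Theorem 5.3 applies. ∎

A compact connected group of automorphisms of a co-orientable contact structure preserves a contact form, by averaging. So the hyperquadrics are the only projective pseudohermitian manifolds with an essential CR vector field.

We now turn to groups which need not be connected.

**Theorem 6.5.** *Let $M$ be a compact connected Levi non-degenerate CR manifold, not CR equivalent to a hyperquadric.*

1. *If $M$ is a real hypersurface of a projective manifold $Z$, and $K_Z$ or $K_Z^{-1}$ is ample, then $\operatorname{Aut}(M)$ is compact.*
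2. *If $M$ is projective and real analytic, and $\pi_1(M)$ is finite, then $\operatorname{Aut}(M)$ is compact.*
3. *If $M$ is a real hypersurface of a compact Kähler manifold $Z$, then the automorphisms of $Z$ which preserve $M$ and a given Kähler class restrict to a relatively compact subgroup of $\operatorname{Aut}(M)$.*

*Proof.* By Theorem 5.3, it is enough to bound the degree in each case.

(1) Let $L$ be a very ample power of $K_Z^{\pm1}$. The restriction of $K_Z$ to $M$ is the canonical bundle of the CR structure. So $\operatorname{Aut}(M)$ acts linearly on the space $H$ of CR sections of $L|_M$, which is finite dimensional by Lemma 6.1. This gives an equivariant CR embedding $\iota:M\to\mathbb P(H^*)$. For this embedding, each $\Gamma_f$ is the graph of a projective linear transformation over the Zariski closure of $\iota(M)$. Hence $d(f)$ is constant, and Lemma 6.2 applies.

With $Z=\mathbb CP^{n+1}$, the same argument shows that the degree is bounded on $\operatorname{Aut}(Q)$.

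(2) We use a theorem of Gromov [Gr, 3.5.C]: the automorphism group of a real analytic rigid geometric structure of algebraic type on a compact simply connected manifold has finitely many components. A Levi non-degenerate CR structure is a structure of this kind. The universal cover $\widetilde M$ is compact and projective. So, by Theorem 6.4, either $\operatorname{Aut}(\widetilde M)$ is compact or $\widetilde M=Q$. In both cases the degree is bounded on $\operatorname{Aut}(\widetilde M)$. Every $f\in\operatorname{Aut}(M)$ has a lift, of degree $|\pi_1(M)|\deg f$.

(3) Let $\omega$ be a Kähler form in the given class. The closed positive form $T=(\omega+f^*\omega)^n$ on $Z$ has mass $\int T\wedge\omega=2^n\int\omega^{n+1}$. The integration by parts in Lemma 6.2, applied to $f$ and to $f^{-1}$, bounds $\deg f$. ∎

**Corollary 6.6.** *A compact simply connected homogeneous Levi non-degenerate CR manifold has a non-compact automorphism group if and only if it is a hyperquadric.*

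*Proof.* Such a manifold is real analytic, so by Theorem 6.5(2) it is enough to check that it is projective. If it is standard in the sense of [AS1], it is the unit circle bundle of a homogeneous holomorphic line bundle $L$ over a flag manifold. It then embeds into the projective manifold $\mathbb P(L\oplus\mathcal O)$. If it is non-standard, its anticanonical map is a finite CR covering onto a submanifold of a Grassmannian ([AS1, Theorem 1.2]). ∎

### 6.3 Two examples

The immersion cannot be dropped from Theorem 6.4 in any indefinite signature. Remove the origin from the Heisenberg group of signature $(p,q)$, $p\ge1$, and take the quotient by a dilation. The result is a CR structure on $S^1\times S^{2n}$ on which $U(p,q)$ acts with a fixed point and unbounded differentials. For $p\ge2$, the examples of [CCM] are not even locally flat. By Theorem 6.4, none of these manifolds is projective.

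The identity component cannot be replaced by the full group either. Let $E=\mathbb C/\mathbb Z[i]$, and let $L$ be a Hermitian holomorphic line bundle on $E\times E$ whose curvature corresponds to $|z_1|^2-|z_2|^2$. Its unit circle bundle $M$ is a projective CR manifold of signature $(1,1)$ with infinite fundamental group. Each element of $U(1,1;\mathbb Z[i])$, composed with a suitable translation, preserves $L$ and lifts to $M$. These lifts act on $H_1(M,\mathbb R)$ through an infinite group, so $\operatorname{Aut}(M)$ has infinitely many components.
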